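\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\dr}{\mathrm{d}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\frk}{frk}

\begin{document}
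\title{Derivations of graded algebras, split tangent sheaves and the theorem of Hochster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\centerline{\textbf{Abstract}}
Hochster's theorem on graded algebras with a free module of derivations is
shown to hold one variable at a time: if the derivation module of a positively
graded algebra of characteristic zero has a free direct summand, then the
algebra is a polynomial ring over a subalgebra. Nothing is assumed about the
singularities. For normal algebras, every direct sum decomposition of the
derivation module is shown to induce a multigrading, and the summands of rank
one are classified.
\end{abstract}

\tableofcontents

\section{Introduction}
A derivation $D$ of a commutative algebra $R$ generates a \emph{free summand}
of the module $\Der(R)$ of all derivations if some $R$-linear map
$\theta:\Der(R)\to R$ satisfies $\theta(D)=1$. The basic example is the
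derivation $\partial_t$ of a polynomial ring $S[t]$. Free derivation modules
were studied by \cite{Lipman65} in connection with the \emph{Zariski--Lipman
conjecture}, which predicts that a complex variety with locally free tangent
sheaf is smooth. The conjecture is known for singular loci of codimension at
least three (\cite{Flenner88}), for local complete intersections
(\cite{Kallstrom11}) and for log canonical spaces (\cite{Druel14},
\cite{GrKo14}). A counterexample of dimension two is given in the recent
preprint \cite{OpenAI26}; see also \cite{Correa26}.

\medskip

Let now $R=\bigoplus_{j\geq 0}R_j$ be a finitely generated graded algebra with
$R_0=\C$. A theorem of \cite{Hochster77} says that, for reduced $R$, the module
$\Der(R)$ is free only if $R$ is a polynomial ring (see \cite{Platte78} for a
short proof). This theorem produces all the variables at once. It is natural
to ask whether each free summand accounts for one of them:
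\begin{equation}\label{question}
\Der(R)\cong R\oplus N\qquad\overset{?}{\Longrightarrow}\qquad R=S[t].
\end{equation}
To our knowledge, this question goes back to Hochster's paper, and it has not
been answered beyond dimension two without restrictions on the singularities.

The difficulty is the following. If $R$ is normal, then $\theta$ is a one-form
on the regular locus of $\Spec R$. It can have poles of high order on a
resolution, so the equation $\theta(D)=1$ does not prevent $D$ from vanishing
at singular points. The extension theorems of \cite{Flenner88} and
\cite{GrKo14} control these poles, but they require a small singular locus or
log canonical singularities.

\medskip

In this paper, we prove that \eqref{question} holds for every positively graded
algebra, reduced or not (our main theorem \ref{main}). As a consequence, we
determine the trivial summands of the tangent sheaf of an arbitrary normal
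projective variety (Theorem \ref{projective}). An elementary example shows that
these two statements fail for ungraded singularities and for non-projective
compact spaces, respectively.

We then consider summands that are not free. A splitting of the tangent bundle
of a compact K\"ahler manifold is expected to reflect a product structure
(\cite{Beauville00}), and a related decomposition problem for surface
singularities is studied in \cite{YoKa88}. For a normal graded algebra, we show
that a decomposition of $\Der(R)$ into $s$ summands induces an $\N^s$-grading
of $R$, from which the ranks of the summands can be read off (Theorem
\ref{multigrading}). In particular, $\Der(R)$ is indecomposable unless $R$ has
a second grading. A summand of rank one exists exactly when $\Spec R$ is a
cyclic quotient, unramified in codimension one, of a product $\C\times Y$
(Theorem \ref{rankone}).

We do not use resolutions. Instead, we push forms forward to a homogeneous
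Noether normalization, where they become polynomial and where their degree
leaves little room. Traces of forms are classical, and so is the fact that a
one-form of degree zero annihilates the Euler field: this is the non-existence
of holomorphic connections on ample line bundles. What we add is the trace
identity of Proposition \ref{key}. It handles derivations of degree zero, which
are the essential case of \eqref{question}, and it yields the rank estimates
needed for arbitrary summands.

\paragraph{Outline of the paper}
Section \ref{sec_general} recalls traces of forms and proves the trace
identity. The main theorem and its projective counterpart are proved in Section
\ref{sec_free}. The multigrading associated to a decomposition is constructed
in Section \ref{sec_arbitrary}. Section \ref{sec_rankone} treats summands of
rank one and ends with the counterexamples.

\paragraph{Notations and conventions}
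We work over $\C$. A \emph{graded algebra} is a finitely generated commutative
algebra $R=\bigoplus_{j\geq0}R_j$ with $R_0=\C$. We write $\m$ for its
homogeneous maximal ideal and $\xi$ for its \emph{Euler field}, which acts on
$R_j$ as multiplication by $j$. A derivation $v$ has degree $j$ if and only if
$[\xi,v]=jv$.

A \emph{cone} is the spectrum of a graded algebra that is a normal domain, and
its \emph{vertex} $0$ is the point $\m$. We identify a one-parameter subgroup
of a torus with the vector field that generates its action.

\section{Generalities on forms and traces}\label{sec_general}
\subsection{Forms on normal varieties}
Let $X$ be an irreducible normal variety. By a \emph{form on $X$} we mean a
regular differential form on the regular locus $X_{\rm reg}$. The singular
locus has codimension at least two, so a rational form is a form on $X$ as soon
as it has no pole along a prime divisor. If $X=\Spec R$, then $\Der(R)$ is the
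module of vector fields on $X_{\rm reg}$, and $\Hom_R(\Der(R),R)$ is the module
of one-forms on $X$. For an endomorphism $P$ of $\Der(R)$ and a one-form
$\theta$, we set $P^*\theta=\theta\circ P$.

Let $x=(x_1,\dots,x_n):X\to\C^n$ be finite and surjective. A rational $p$-form
on $X$ can be written uniquely as $\alpha=\sum_I a_I\,\dr x_I$ with
$a_I\in\C(X)$. Its \emph{trace} is
\[\Tr\alpha=\sum_I\Tr_{\C(X)/\C(x)}(a_I)\,\dr x_I.\]
If a derivation $v$ preserves $\C[x]$, then the contraction $\iota_v$ commutes
with $\Tr$, because the field trace is $\C[x]$-linear. The next lemma is well
known.

\begin{lemma}\label{trace}
\begin{enumerate}
\item The trace of a form on $X$ has polynomial coefficients.
\item Let $\gamma$ be a rational one-form. Assume that, at the general point of
each prime divisor $\Delta=\{z=0\}$, it is the sum of $m_\Delta\,\dr z/z$ and
of a regular form, with $m_\Delta\in\N$. Then
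\[\Tr\gamma=\sum_g c_g\,\frac{\dr g}{g}+\text{a polynomial form},\]
where $g$ runs over irreducible equations of the images of the divisors with
$m_\Delta>0$, and all $c_g$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to work near a general point of a prime divisor of $\C^n$. There,
in suitable analytic coordinates, $x$ is a disjoint union of maps
$(z_1,\dots,z_n)\mapsto(w,z_2,\dots,z_n)$ with $w=z_1^k$, and the trace is the
sum over the sheets. In a Taylor expansion, this sum retains only the terms
that are invariant under the $k$-th roots of unity. These involve $z_1$ through
$z_1^{kj}$ or $z_1^{kj+k-1}\dr z_1$ with $j\geq0$, and are hence holomorphic in
$w$. Finally, the trace of $\dr z_1/z_1$ is $\dr w/w$.
\end{proof}

\subsection{Homogeneous forms on a cone}
Let $X=\Spec R$ be a cone of dimension $n\geq1$. Choose homogeneous parameters
$x_1,\dots,x_n$ of one and the same degree $\delta$, and let $e$ be the degree
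of the finite map $x:X\to\C^n$. The trace then preserves degrees and commutes
with $\iota_\xi$.

\begin{proposition}\label{key}
Let $\theta_1,\dots,\theta_p$ be one-forms of degree $\delta$ on $X$. Assume
that $\theta_j(\xi)=\xi(\ell_j)$ for all $j$, where the $\ell_j$ are (possibly
zero) linear combinations of $x_1,\dots,x_n$. Then
\[\Tr(\theta_1\wedge\dots\wedge\theta_p)=e\,\dr\ell_1\wedge\dots\wedge\dr\ell_p.\]
\end{proposition}

\begin{proof}
We argue by induction on $p$, starting from $\Tr1=e$. Let $p\geq1$ and let
$\alpha$ be the difference of the two sides. By Lemma \ref{trace}, it is a
polynomial $p$-form of degree $p\delta$, so its coefficients are constant.
Since $\xi(\ell_j)\in\C[x]$, we have
\[\iota_\xi\Tr(\theta_1\wedge\dots\wedge\theta_p)
=\sum_j(-1)^{j-1}\,\xi(\ell_j)\,
\Tr\bigl(\theta_1\wedge\dots\wedge\widehat{\theta_j}\wedge\dots\wedge\theta_p\bigr),\]
and the induction hypothesis gives $\iota_\xi\alpha=0$. The Euler field of
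$\C^n$ takes every vector as a value. Thus the constant form $\alpha$ is zero.
\end{proof}

We will use this identity through the following two corollaries. Both are
trivial for $n=0$.

\begin{corollary}\label{rank}
Let $\theta_1,\dots,\theta_N$ be homogeneous one-forms on a cone of dimension
$n$. If the common zero locus of the functions $\theta_j(\xi)$ is the vertex,
then some $n$ of these forms have a non-zero wedge product.
\end{corollary}

\begin{proof}
Discard the forms with $\theta_j(\xi)=0$. The others have positive degree.
After multiplying each of them by a power of $\theta_j(\xi)$, we can assume
that they have the same degree $\delta$. Let $\theta'_1,\dots,\theta'_n$ be
general linear combinations of them. The functions $x_i=\theta'_i(\xi)/\delta$
are then homogeneous parameters, and Proposition \ref{key} yields
$\Tr(\theta'_1\wedge\dots\wedge\theta'_n)=e\,\dr x_1\wedge\dots\wedge\dr x_n\neq0$.
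\end{proof}

\begin{corollary}\label{pairing}
Let $\theta$ be a one-form of degree $j$ and $v$ a vector field of degree $-j$
on a cone, so that $\theta(v)$ is a constant.
\begin{enumerate}
\item If $j=0$, then $\theta(v)=0$.
\item For every $j$, we have $v\bigl(\theta(\xi)\bigr)=j\,\theta(v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $j=0$ and write $\theta=\sum a_i\,\dr x_i$. The trace of $\theta$ is a
polynomial one-form of degree zero, and so it vanishes. Hence
$e\,\theta(\xi)=\iota_\xi\Tr\theta=0$. Each form $v(x_i)\,\theta$ has therefore
degree $\delta$ and annihilates $\xi$. By Proposition \ref{key} with $p=1$ and
$\ell_1=0$, its trace is zero. The coefficient of $\dr x_i$ in this trace is
$\Tr(v(x_i)a_i)$, and summing over $i$ we get
\[e\,\theta(v)=\sum_i\Tr\bigl(v(x_i)\,a_i\bigr)=0.\]

For arbitrary $j$, the Lie derivative $\mathcal L_v\theta$ has degree zero. The
first part gives
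\[0=(\mathcal L_v\theta)(\xi)=v\bigl(\theta(\xi)\bigr)-\theta([v,\xi])
=v\bigl(\theta(\xi)\bigr)-j\,\theta(v).\qedhere\]
\end{proof}

When $\theta(v)=1$, the form $\mathcal L_v\theta$ describes, up to sign, the
partial connection that a direct summand of the tangent sheaf carries along its
complement. The second part is thus a graded variant of an argument with Atiyah
classes in \cite{Beauville00}.

\section{Free summands}\label{sec_free}
\subsection{Graded algebras}
\begin{definition}
Let $M$ be a finite module over a graded algebra $R$. Its \emph{free rank}
$\frk M$ is the rank of the bilinear pairing $M\times\Hom_R(M,R)\to R/\m=\C$.
\end{definition}

Equivalently, $\frk M$ is the largest rank of a free direct summand of the
localization $M_\m$. It is additive on direct sums. We can now state the main
theorem.

\begin{theorem}\label{main}
Let $R$ be a graded algebra and $r\geq0$. The following are equivalent.
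\begin{enumerate}
\item $\Der(R)$ has a free direct summand of rank $r$.
\item $\frk\Der(R)\geq r$.
\item $R=S[t_1,\dots,t_r]$ is a polynomial ring in $r$ homogeneous variables
over a graded subalgebra $S$.
\end{enumerate}
\end{theorem}

Since $R$ need not be normal or reduced, we first show how to transfer linear
forms on $\Der(R)$ to a cone. Choose a minimal prime $\lie p$ of $R$; it is
homogeneous. Let $\tilde R$ be the normalization of $R/\lie p$, with fraction
field $K$, and let $\nu:R\to\tilde R$ be the natural finite map. Then
$\Spec\tilde R$ is a cone. In characteristic zero, derivations preserve minimal
primes (\cite{Seidenberg67}), and derivations of a finitely generated domain
extend to its normalization (\cite{Seidenberg66}). Hence each $v\in\Der(R)$
induces a unique $\tilde v\in\Der(\tilde R)$ with $\tilde v\circ\nu=\nu\circ v$.

\begin{lemma}\label{transfer}
Let $\theta:\Der(R)\to R$ be $R$-linear and homogeneous of degree $j$. There
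is a one-form $\tilde\theta$ of degree $j$ on $\Spec\tilde R$ such that
$\tilde\theta(\tilde v)=\nu(\theta(v))$ for all $v\in\Der(R)$.
\end{lemma}

\begin{proof}
Consider the finite graded $\tilde R$-module $M=\Hom_R(\tilde R,R)$. Its
localization at $\lie p$ is the socle of the Artinian ring $R_{\lie p}$, so
$M\otimes_{\tilde R}K\neq0$. For $\varphi\in M$ and $w\in\Der(\tilde R)$, the
composition $\varphi\circ w\circ\nu$ is a derivation of $R$. We can thus define
$\Theta_w:M\to M$ by
\[\Theta_w(\varphi)(a)=\theta\bigl(\varphi\circ(aw)\circ\nu\bigr),
\qquad a\in\tilde R.\]
The element $\Theta_w(\varphi)$ depends $\tilde R$-linearly on both $\varphi$
and $w$. Set
\[\tilde\theta(w)=
\frac{\operatorname{trace}(\Theta_w\otimes K)}{\dim_K(M\otimes_{\tilde R}K)}.\]
The eigenvalues of an endomorphism of a finite module are integral over
$\tilde R$, so $\tilde\theta(w)\in\tilde R$ by normality. Hence $\tilde\theta$
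is a one-form, and it has degree $j$ by construction. For $v\in\Der(R)$ we have
$\varphi\circ(a\tilde v)\circ\nu=\varphi(a)\,v$. This shows that
$\Theta_{\tilde v}$ is the multiplication by $\nu(\theta(v))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $3\Rightarrow1\Rightarrow2$ are clear. Assume that
$\frk\Der(R)\geq r\geq1$. Taking homogeneous components, we find a linear form
$\theta$ of some degree $j$ and a derivation $D$ of degree $-j$ with
$\theta(D)=1$. Lemma \ref{transfer} gives $\tilde\theta(\tilde D)=1$. By
Corollary \ref{pairing}, we have $j\neq0$ and
\[\nu\bigl(D(\theta(\xi))\bigr)=\tilde D\bigl(\tilde\theta(\tilde\xi)\bigr)=j.\]
As $D(\theta(\xi))$ lies in $R_0=\C$, the element $t=\theta(\xi)/j$ of $R_j$
satisfies $D(t)=1$. In particular $j>0$, so $D$ has negative degree and is
locally nilpotent.

The map $\epsilon(f)=\sum_k(-t)^kD^k(f)/k!$ takes values in the graded
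subalgebra $S=\ker D$, and Taylor's formula reads
$f=\sum_k\epsilon(D^kf)\,t^k/k!$. Applying powers of $D$ shows that $t$
satisfies no relation over $S$. Thus $R=S[t]$ is a polynomial ring, and
$S\cong R/tR$ is a graded algebra. From
\[\Der(R)=R\,\partial_t\oplus\bigl(R\otimes_S\Der(S)\bigr)\]
we get $\frk\Der(S)\geq r-1$, and we conclude by induction on $r$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item If $R$ is reduced and $\Der(R)$ is free, its rank is $\dim R$. The
algebra $S$ obtained for $r=\dim R$ is then equal to $\C$. This is Hochster's
theorem.
\item The theorem says that $\frk\Der(R)$ equals the rank of the evaluation
pairing $\Der(R)\times\m/\m^2\to R/\m$. Both ranks are unchanged by extensions
of the ground field. By the Lefschetz principle, the theorem holds therefore
over every field of characteristic zero.
\end{enumerate}
\end{remark}

\subsection{Projective varieties}
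Let $V$ be an irreducible normal projective variety with tangent sheaf $T_V$.
The identity component $G$ of its automorphism group is an algebraic group with
Lie algebra $\lie g=H^0(V,T_V)$. We write $G_{\rm aff}$ for its largest
connected affine subgroup, so that $G/G_{\rm aff}$ is an abelian variety. By
the theorem of Nishi and Matsumura, in the form given in \cite{Brion10}, there
is a $G$-equivariant morphism
\[\alpha:V\to A=G/H,\]
where $H$ contains $G_{\rm aff}$ with finite index. Being equivariant, $\alpha$
is an analytically locally trivial fibration over the abelian variety $A$.

The following result is classical for smooth $V$ (see \cite{CaLi73}).

\begin{theorem}\label{projective}
The largest rank of a trivial direct summand of $T_V$ is $\dim A$. A vector
field that generates a trivial direct summand projects to a non-zero vector
field on $A$. In particular, it vanishes at no point of $V$.
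\end{theorem}

\begin{proof}
We can assume that $\dim V\geq1$. The rank in question is the rank of the
pairing $\lie g\times\Hom(T_V,\OO_V)\to\C$. We claim that the kernel of this
pairing in $\lie g$ is $\lie g_{\rm aff}$; this implies both statements.

A vector field outside $\lie g_{\rm aff}$ pairs non-trivially with the pullback
of some one-form on $A$. Conversely, let $v\in\lie g_{\rm aff}$ and let
$\theta$ be a one-form on $V$. Since $V$ is normal, it carries an ample
$G_{\rm aff}$-linearized line bundle $L$ (\cite{MuFoKi94}, Corollary 1.6). Then
$v$ lifts to a vector field of degree zero on the cone
$\Spec\bigoplus_jH^0(V,L^j)$. The vertex has codimension at least two, so
$\theta$ pulls back to a one-form of degree zero on this cone. Corollary
\ref{pairing} gives $\theta(v)=0$.
\end{proof}

\section{Summands of arbitrary rank}\label{sec_arbitrary}
In this section and the next, $X=\Spec R$ is a cone of dimension $n\geq1$.

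\begin{theorem}\label{multigrading}
Assume that $\Der(R)_\m\cong F_1\oplus\dots\oplus F_s$, with $F_i$ of rank
$r_i\geq1$. Then $R$ has an $\N^s$-grading, whose total degree is a positive
multiple of the given degree, such that the subalgebra $R^{(i)}$ of elements
with degrees on the $i$-th coordinate axis has Krull dimension $r_i$ for every
$i$.
\end{theorem}

We have the immediate consequence:

\begin{corollary}
The number of summands in a decomposition of $\Der(R)$ is at most the rank of
the group of graded automorphisms of $R$. If this rank is one, $\Der(R)$ is
indecomposable.
\end{corollary}

\subsection{The maximal torus and its weights}
The graded automorphisms of $R$ form a linear algebraic group. Let $\T$ be a
maximal torus of this group, with Lie algebra $\lie t$. The Euler field is
central, so $\xi\in\lie t$. We write $R=\bigoplus R_\lambda$ for the
decomposition into weight spaces, and we fix generators $g_1,\dots,g_N\in\m$ of
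$R$ with weights $\lambda_1,\dots,\lambda_N$.

The first lemma is a variant of the standard comparison between graded and
ungraded indecomposable modules (compare \cite{GoGr82}).

\begin{lemma}\label{equivariant}
In the situation of Theorem \ref{multigrading}, there are $\T$-invariant
idempotents $P_1,\dots,P_s\in\End_R(\Der(R))$ with sum $1$ such that the image
of $P_i$, localized at $\m$, is isomorphic to $F_i$.
\end{lemma}

\begin{proof}
Write $\Der(R)$ as a direct sum of $\T$-stable submodules that have no proper
non-zero $\T$-equivariant direct summand. Let $E$ be the endomorphism ring of
one of them. The finite-dimensional algebra $E^\T$ has no non-trivial
idempotent, so it is local. Let $\bar E$ be the quotient of $E/\m E$ by its
radical. It is a product of matrix algebras, on which $\T$ acts by inner
automorphisms. If $\bar E\neq\C$, it contains therefore a non-trivial invariant
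idempotent. This is impossible, because $\bar E^\T$ is a quotient of $E^\T$.

Thus $E_\m$ is a local ring. By the Krull--Schmidt--Azumaya theorem, every
decomposition of $\Der(R)_\m$ is obtained, up to isomorphism, by grouping the
localizations of our summands.
\end{proof}

The $\T$-invariant derivations form the Lie algebra of the connected
centralizer of $\T$. This centralizer is a Cartan subgroup, hence the product
of $\T$ with a unipotent group. We write $v\mapsto\bar v\in\lie t$ for the
resulting linear projection. An invariant derivation $v$ acts on $R_\lambda$ as
the sum of the scalar $\lambda(\bar v)$ and of a nilpotent operator.

Let $P$ be a $\T$-invariant endomorphism of $\Der(R)$ and let $\eta\in\lie t$.
If $\lambda_j(\overline{P\eta})\neq0$, then $P\eta$ is invertible on
$R_{\lambda_j}$. Hence there is $h_j\in R_{\lambda_j}$ such that
\begin{equation}\label{solve}
(P^*\dr h_j)(\eta)=(P\eta)(h_j)=g_j.
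\end{equation}

The weights span a rational polyhedral convex cone $\mathcal C$. It has full
dimension since $\T$ acts faithfully, and it contains no line since the grading
is positive. The dual cone $\mathcal C^\vee$ has the same two properties, and
$\xi$ lies in its interior. We denote by $\mathcal E$ the set of primitive
generators of the extremal rays of $\mathcal C^\vee$.

A one-parameter subgroup $\eta\in\mathcal C^\vee$ defines an $\N$-grading of
$R$. Its part $R^\eta$ of degree zero is generated by the $g_j$ with
$\lambda_j(\eta)=0$. Let $M_\eta$ be a general fibre of $X\to\Spec R^\eta$. It
is normal, because the generic fibre is normal and the characteristic is zero.
Its coordinate ring is a graded algebra with Euler field $\eta$. Hence $M_\eta$
is a cone. It meets the singular locus of $X$ in codimension at least two, so
forms on $X$ restrict to forms on $M_\eta$.

\begin{lemma}\label{tangent}
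Let $P$ be a $\T$-invariant endomorphism of $\Der(R)$.
\begin{enumerate}
\item For each one-parameter subgroup $\eta\in\mathcal C^\vee$, the derivation
$P\eta$ annihilates $R^\eta$.
\item For each $\rho\in\mathcal E$, we have $\overline{P\rho}=c(\rho)\,\rho$
with $c(\rho)\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in R^\eta$, the form $P^*\dr f$ restricts to a form of degree zero on
$M_\eta$. By Corollary \ref{pairing}, the function
$(P\eta)(f)=(P^*\dr f)(\eta)$ vanishes on the general fibre $M_\eta$, and hence
on $X$.

It follows that $\lambda(\overline{P\rho})=0$ for all weights $\lambda$ of $R$
with $\lambda(\rho)=0$. These weights generate a facet of $\mathcal C$, so they
span the annihilator of $\rho$.
\end{proof}

\subsection{The induced multigrading}
Fix a $\T$-invariant idempotent $P$ of rank $r\geq1$. With the numbers
$c(\rho)$ of Lemma \ref{tangent}, we define
\[R'=\bigcap_{c(\rho)\neq1}R^\rho\qquad\text{and}\qquad
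R''=\bigcap_{c(\rho)=0}R^\rho,\]
where an empty intersection is $R$. Clearly $R'\subseteq R''$. The next two
lemmas estimate the dimensions of these algebras in the opposite direction.

\begin{lemma}\label{lower}
We have $\dim R'\geq r$.
\end{lemma}

\begin{proof}
Set $Q=1-P$ and $\eta=\sum_{c(\rho)\neq1}t_\rho\,\rho$, with positive integers
$t_\rho$. Then $R^\eta=R'$. If $g_j\notin R'$, the expression
\[\lambda_j(\overline{Q\eta})
=\sum_{c(\rho)\neq1}t_\rho\,(1-c(\rho))\,\lambda_j(\rho)\]
is a non-zero linear function of the $t_\rho$. We choose the $t_\rho$ so that
none of these finitely many functions vanishes. By \eqref{solve}, each
$g_j\notin R'$ is the contraction of $\eta$ with a homogeneous form
$Q^*\dr h_j$. These $g_j$ generate the ideal of the vertex of $M_\eta$. By
Corollary \ref{rank}, some $\dim M_\eta$ of the forms $Q^*\dr h_j$ have a
non-zero wedge product. Since $Q$ has rank $n-r$, we get
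$n-\dim R'=\dim M_\eta\leq n-r$.
\end{proof}

For the second estimate, we would like to restrict forms to the fixed locus
$\Spec R''\subseteq X$. This locus can be contained in the singular locus of
$X$, so we replace it by a general multisection of a quotient.

\begin{lemma}\label{upper}
We have $\dim R''\leq r$.
\end{lemma}

\begin{proof}
Set $X''=\Spec R''$ and $m=\dim X''$. Since $r\geq1$, we can assume that
$m\geq2$. Let
\[\eta_0=\sum_{c(\rho)=0}\rho\qquad\text{and}\qquad
\eta_1=\sum_{c(\rho)\neq0}t_\rho\,\rho,\]
with positive integers $t_\rho$. Then $R''=R^{\eta_0}$, and $\eta_1$ defines a
positive grading of $R''$. As in the previous proof, we choose the $t_\rho$ so
that $\lambda_j(\overline{P\eta_1})\neq0$ whenever $g_j\in R''$. For these
indices $j$, equation \eqref{solve} provides $h_j\in R''$ such that the forms
$\theta_j=P^*\dr h_j$ satisfy $\theta_j(\eta_1)=g_j$. Any $r+1$ of them have
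wedge product zero. If $\eta_0=0$, then $X''=X$ and we conclude by Corollary
\ref{rank}.

Assume that $\eta_0\neq0$, and let $W=\Proj R$ for the grading by $\eta_0$. It
is a normal variety of dimension $n-1$, projective over $X''$, on which
$\eta_1$ acts. The forms $\theta_j$ are $\eta_0$-invariant, and
$\theta_j(\eta_0)=0$ by Lemma \ref{tangent}. They descend therefore to rational
forms on $W$. Every prime divisor of $W$ is dominated by a prime divisor of
$X$, at whose general point the quotient map reads
$(z_1,\dots,z_n)\mapsto(z_1^k,z_2,\dots,z_{n-1})$. Such a map cannot remove a
pole. Hence the $\theta_j$ are forms on $W$.

Let $W^\circ\subseteq W$ be the preimage of $X''\setminus\{0\}$. Choose
parameters $y_1,\dots,y_m$ of $R''$ of one $\eta_1$-degree $\delta$. Choose
also powers $u_l$ of the generators $g_l\notin R''$ that have one common
$\eta_0$-degree, and whose $\eta_1$-degrees are divisible by $\delta$. For
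suitable exponents $b_l>0$, all the products $u_l\,y_i^{b_l}$ have the same
$\eta_0$-degree and the same $\eta_1$-degree. They have no common zero on
$W^\circ$, and so they define a morphism $\psi$ from $W^\circ$ to a projective
space. This morphism is $\eta_1$-invariant and finite on the fibres of
$W^\circ\to X''$.

Let $\Lambda$ be a general linear subspace of codimension $n-1-m$. Then
$\psi^{-1}(\Lambda)$ has pure dimension $m$, and it meets the singular locus of
$W^\circ$ in dimension at most $m-2$. It also meets every fibre of
$W^\circ\to X''\setminus\{0\}$, because these fibres are projective of
dimension at least $n-1-m$. Let $Z$ be the normalization of an irreducible
component that dominates $X''$. The subgroup $\eta_1$ acts on $Z$, and
$Z\to X''\setminus\{0\}$ is proper, surjective and generically finite.

Since $m\geq2$, the ring $\OO(Z)$ is the integral closure of $R''$ in $\C(Z)$.
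Thus $Y=\Spec\OO(Z)$ is a cone of dimension $m$ with Euler field $\eta_1$,
finite over $X''$. The map $Z\to Y\setminus\{0\}$ is proper and birational, so
it is an isomorphism over the complement of a subset of codimension at least
two in $Y$. The pullbacks of the $\theta_j$ to $Z$ have no pole along a prime
divisor, and they define hence homogeneous forms on $Y$. Their contractions
with $\eta_1$ are the generators of $R''$, whose common zero locus in $Y$ is
the vertex. By Corollary \ref{rank}, some $m$ of the $\theta_j$ have a non-zero
wedge product. This shows that $m\leq r$.
\end{proof}

\begin{proposition}\label{idempotent}
We have $c(\rho)\in\{0,1\}$ for all $\rho\in\mathcal E$, and $\dim R'=r$.
\end{proposition}

\begin{proof}
Discarding the weight spaces that are not contained in $R'$ defines a
surjective ring homomorphism $R''\to R'$. The ring $R''$ is a domain, and
$\dim R'\geq r\geq\dim R''$ by Lemmas \ref{lower} and \ref{upper}. Hence
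$R'=R''$, and this algebra has dimension $r$.

The set $\mathcal E$ spans $\lie t$ and consists of eigenvectors of
$\eta\mapsto\overline{P\eta}$. So $\lie t=\bigoplus_c\lie t_c$ is the direct
sum of the eigenspaces, and $\mathcal C^\vee$ is the product of its
intersections with them. Dually, $\mathcal C$ is a product of convex cones
$\mathcal C_c$. If $c\notin\{0,1\}$ were an eigenvalue, the face $\mathcal C_c$
would contain a weight $\lambda\neq0$ of $R$. This weight vanishes on
$\lie t_0$ but not on $\lie t_c$. Then $R_\lambda$ would be contained in $R''$
and not in $R'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multigrading}]
Let $P_1,\dots,P_s$ be as in Lemma \ref{equivariant}, and let $c_i(\rho)$ be
the numbers associated to $P_i$. They lie in $\{0,1\}$ and
$\sum_ic_i(\rho)=1$. The sets $\mathcal E_i=\{\rho\mid c_i(\rho)=1\}$ form
therefore a partition of $\mathcal E$. Since $\xi$ is a rational interior point
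of $\mathcal C^\vee$, we can write $\xi=\sum t_\rho\,\rho$ with positive
rational $t_\rho$. Set
\[\xi_i=\sum_{\rho\in\mathcal E_i}t_\rho\,\rho.\]
After multiplication by a common denominator, $\xi_1,\dots,\xi_s$ are
one-parameter subgroups in $\mathcal C^\vee$. They define an $\N^s$-grading
whose total degree is a multiple of the given one. The algebra $R^{(i)}$ is the
common kernel of the $\xi_j$ with $j\neq i$, that is, the algebra $R'$
associated to $P_i$. Its dimension is $r_i$ by Proposition \ref{idempotent}.
\end{proof}

\begin{remark}
Let $Y_1,\dots,Y_s$ be cones, and let a finite group $\Gamma$ act on each of
them by graded automorphisms. If the diagonal action is free in codimension
one, the derivation module of $(Y_1\times\dots\times Y_s)/\Gamma$ has summands
of ranks $\dim Y_i$. Theorem \ref{multigrading} recovers the multigrading of
such a quotient. We do not know whether every decomposition arises in this way.
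The next section shows that summands of rank one do.
\end{remark}

\section{The cyclic cover induced by a summand of rank one}\label{sec_rankone}
\begin{theorem}\label{rankone}
The module $\Der(R)$ has a direct summand of rank one if and only if
\[X\cong(\C\times Y)/\mu_a,\]
where $Y$ is a cone and the cyclic group $\mu_a$ acts linearly on $\C$, by
graded automorphisms on $Y$, and freely in codimension one on the product.
\end{theorem}

\begin{proof}
The derivations of such a quotient are the invariant derivations of
$\C\times Y$, and those tangent to the first factor form a summand of rank one.

Conversely, let $P$ be a $\T$-invariant idempotent of rank one, as provided by
Lemma \ref{equivariant}. A cone of dimension one is a line, so we can assume
that $n\geq2$. Write $\xi=\xi_1+\xi_2$ as in the proof of Theorem
\ref{multigrading}, with $P_1=P$ and $P_2=1-P$. The algebra
$R^{(1)}=\ker\xi_2$ is normal of dimension one. Hence $R^{(1)}=\C[f]$ for a
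weight vector $f$, and $\xi_1(f)=wf$ with $w>0$. The zero locus of $\xi_1$ is
isomorphic to $\Spec R^{(2)}$, so it is a prime divisor $\Delta$.

By Lemma \ref{tangent}, the derivation $P\xi_1$ annihilates $R^{(2)}$, and
$P\xi_2$ annihilates $f$. We also have $(P\xi_1)(f)=wf$, because
$\overline{P\xi_1}=\xi_1$ and the weight space of $f$ is a line. Since $R$ is
algebraic over $R^{(2)}[f]$, it follows that $P\xi_1=\xi_1$. Hence
$P(v)=\beta(v)\,\xi_1$ for a $\T$-invariant rational one-form $\beta$. This
form is regular on $X_{\rm reg}\setminus\Delta$, and it satisfies
$\beta(\xi_1)=1$ and $\beta(\xi_2)=0$.

We show next that $f$ vanishes only along $\Delta$. The invariant form
\[\gamma=\frac{\dr f}{f}-w\,\beta\]
annihilates $\xi_1$ and $\xi_2$. Near a general point of $\Delta$, there are
coordinates in which $\xi_1$ is a constant multiple of $z_1\partial_{z_1}$.
Then $\gamma$ involves neither $z_1$ nor $\dr z_1$, so it has no pole along
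$\Delta$. Along every other prime divisor, it has the same polar part as
$\dr f/f$. Apply Lemma \ref{trace} to a homogeneous Noether normalization.
Since $\gamma$ has degree zero, the polynomial term vanishes, and we get
$\Tr\gamma=\sum c_g\,\dr g/g$ with homogeneous $g$ and $c_g>0$. Contracting
with $\xi$ yields $\sum c_g\deg g=0$. The sum is thus empty, and the divisor of
$f$ is $a\Delta$ for some $a\geq1$.

The function $f$ is not a proper power in $\C(X)$, because a root of it would
lie in $R^{(1)}=\C[f]$. Adjoining $t=f^{1/a}$ gives therefore a field extension
with Galois group $\mu_a$. Let $\tilde R$ be the integral closure of $R$ in
this extension. After multiplying all degrees by $a$, it is a graded algebra.
The cover $\Spec\tilde R\to X$ is unramified in codimension one, and $t$
vanishes to order one exactly along the preimage of $\Delta$. The lift of
$\xi_1$ vanishes there too, so
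\[D=\frac{a}{w\,t}\,\xi_1\]
is a derivation of $\tilde R$. It has negative degree and satisfies $D(t)=1$.
As in the proof of Theorem \ref{main}, we get $\tilde R=S[t]$ with
$S=\ker D=\ker\xi_1$. The graded algebra $S$ is a normal domain and is stable
under $\mu_a$, so we can take $Y=\Spec S$.
\end{proof}

Finally, we give examples showing that the hypotheses of Theorems \ref{main}
and \ref{projective} cannot be dropped.

\begin{example}
\begin{enumerate}
\item Let $C$ be a smooth projective curve of genus at least three. Choose a
point $p\in C$ that is not a Weierstrass point, and a local coordinate $x$ at
$p$. Let $y$ be the affine coordinate of $\PP^1$. Blow up $C\times\PP^1$ at
$(p,\infty)$, and then blow up the point $xy=1$ of the exceptional curve. Let
$\Sigma$ and $E$ be the strict transforms of $C\times\{\infty\}$ and of the
first exceptional curve. We have
\[\Sigma^2=-1,\qquad E^2=-2,\qquad\Sigma\cdot E=1.\]
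This intersection matrix is negative definite. By the criterion of
\cite{Grauert62}, the curve $\Sigma\cup E$ can be contracted to a point $o$ of
a compact normal complex surface $V$. The point $o$ is singular, because
$\Sigma$ is not rational.

The surface $V\setminus\{o\}$ is the union of $C\times\C$ and of a second chart
with coordinates $x$ and $y_1=y-1/x$. This is the gluing used by
\cite{Danielewski89}. The vector field $D=\partial_y=\partial_{y_1}$ is regular
on both charts, and so it is a section of $T_V$. By the choice of $p$, there
are holomorphic one-forms $\omega_2,\omega_3$ on $C$ with
\[\omega_2\equiv3\,\dr x\pmod{x^2},\qquad
\omega_3\equiv-2x\,\dr x\pmod{x^3}.\]
Set $\theta=\dr y+y^2\omega_2+y^3\omega_3$. This form is regular on the first
chart. It is also regular on the second one, because $xy$ is regular there and
\[\dr y+(3y^2-2xy^3)\,\dr x=\dr y_1-(3y_1^2+2xy_1^3)\,\dr x.\]
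Since $\theta(D)=1$, the field $D$ generates a trivial direct summand of $T_V$.
But $D$ vanishes at $o$, because its flow preserves the singular locus. Theorem
\ref{projective} fails therefore for compact normal spaces that are only
bimeromorphic to projective varieties.

\item The germ $(V,o)$ is an isolated singularity, so it is algebraic
(\cite{Artin69}). Its derivation module has a free summand. Its completed local
ring is not a power series ring over a subring, since the singular locus would
then have positive dimension. The local analogue of Theorem \ref{main} is hence
false, already for normal surfaces.

\item Over a field $k$ of characteristic $p>0$, the derivation module of the
graded algebra $k[x,y,z]/(xy-z^p)$ is free, with basis $\partial_z$ and
$x\partial_x-y\partial_y$ (\cite{Lipman65}). This algebra has an isolated
singularity, and so it is not a polynomial ring over a subalgebra.
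\end{enumerate}
\end{example}

\end{document}
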